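\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\OO{\mathcal O}
\newcommand{\op}{\operatorname}
\newcommand{\au}{\op{Aut}_0(S)}

\begin{document}
\title[Multiple fibers and automorphisms]{Multiple fibers and
automorphisms of irregular surfaces acting trivially in cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a theorem of Cai, Liu and Zhang: if
a minimal surface of general type with $q\geq2$ has a non-trivial
automorphism acting trivially on rational cohomology, then this
automorphism is unique, $q=2$, $K^2=8\chi$, the Albanese map is
surjective, and there is a pencil of genus one. We place the fixed
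points in the multiple fibers of a pencil and count Euler numbers.
The generic vanishing theorems and the inequalities of Severi and
Bogomolov--Miyaoka--Yau are not needed.
\end{abstract}
\maketitle

\section{Introduction}
For a smooth complex projective surface $S$, let $\au$ be the group
of automorphisms inducing the identity on $H^*(S,\QQ)$. One calls
$S$ {\it rationally cohomologically rigidified} when this group is
trivial. Such a surface is also {\it rigidified}, which means that no
non-trivial automorphism is isotopic to the identity.

The study of $\au$ for surfaces of general type goes back to Peters
\cite{Pet79}. Surfaces with $q(S)=1$ are treated in \cite{CL18}, and
recent results on regular surfaces can be found in \cite{CL24} and
\cite{CF26}. For higher irregularity, Cai, Liu and Zhang obtained the
following result (\cite[Theorem~1.1]{CLZ13}).

\begin{thm}\label{main}
Let $S$ be a minimal smooth complex projective surface of general
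type with $q(S)\geq2$. If $\au$ is not trivial, then it has order two,
$K_S^2=8\chi(\OO_S)$, $q(S)=2$, the Albanese map is surjective, and
$S$ carries a pencil of genus one.

Thus for $q(S)\geq3$ the surface is rationally cohomologically
rigidified, and therefore rigidified.
\end{thm}

The proof in \cite{CLZ13} has three parts. Pencils of genus at least
two are excluded by a lemma from earlier work. The generic vanishing
theorems and continuous global generation give $q(S)=2$ and the
pencil of genus one. The order of the group and the value of $K_S^2$
come from comparing Pardini's Severi inequality \cite{Par05} on the
minimal model of $S/\au$ with the Bogomolov--Miyaoka--Yau inequality
on $S$, after results of Beauville and Xiao on canonical pencils have
shown that the quotient is of general type. Liu's refinement
\cite{Liu18} takes Theorem~\ref{main} as its starting point. The
extension to threefolds in \cite{JLZ21} uses the Chen--Jiang
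decomposition and eventual paracanonical maps, which are built on
generic vanishing.

The proof given here uses none of these results. Apart from Hodge
theory, the Lefschetz formulae and textbook facts on surfaces, it
needs only that the Fourier--Mukai transform of a non-zero complex is
non-zero. It has two steps.

In Section~2 we take a non-trivial $\sigma\in\au$ and construct an
irrational pencil whose multiple fibers contain all fixed points of
$\sigma$. This is where $q(S)\geq2$ enters: a determinant, being a
homogeneous polynomial in $q(S)$ variables, has a non-trivial zero.

In Section~3 we write $e(S)-e(S^\sigma)=0$ as a sum of non-negative
terms, one for the base and one for each singular fiber. Their
vanishing gives $q(S)=2$ and shows that the base is elliptic. A
second use of the construction then shows that $\sigma$ has isolated
fixed points with differential $-\op{id}$, and the theorem follows.

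Several techniques are borrowed. Detecting a summand of a direct image
by the Fourier--Mukai transform is familiar from \cite{Ha04} and the
work following it. The use of Hodge symmetry and wedge products with
$1$-forms is from Green and Lazarsfeld \cite{GL87}. The twisted
Castelnuovo--de Franchis argument in \ref{pf-pencil}, and its link
with multiple fibers, are due to Beauville \cite{Be92}; we reproduce
the argument in order to follow the action of $\sigma$. Fiberwise
comparisons of $e(S)$ and $e(S^\sigma)$ occur in the work of Cai and
Liu (\cite{CL18}, \cite{CL24}). What this note adds is
Theorem~\ref{pencil}, and the observation that it makes such a
comparison sharp.

\medskip
\noindent{\bf Notations.} A pencil of genus $b$ is a morphism
$f\colon S\to B$ with connected fibers onto a smooth curve of genus
$b$; it is irrational if $b\geq1$. We write $F_y=f^*y$ for $y\in B$,
and $F$ for a general fiber. Multiple fibers count as singular. The
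symbols $e$, $b_1$, $p_a$ stand for the topological Euler number, the
first Betti number and the arithmetic genus, and $X^\sigma$ is the
fixed locus of $\sigma$ on $X$.

From now on $S$ is as in Theorem~\ref{main}, $a\colon S\to A$ is its
Albanese map, and $\sigma$ is a non-trivial element of $\au$.

\section{Pencils and fixed points}
We first collect the standard facts needed for the construction.

\subsection{The Lefschetz formula}\label{lef}
For an automorphism $\tau$ of finite order of a projective variety
$X$, possibly singular or reducible, one has
\begin{equation}\label{top}
e(X^\tau)=\sum_i(-1)^i\op{tr}\bigl(\tau^*\mid H^i(X,\QQ)\bigr).
\end{equation}
Since $S$ is of general type, $\op{Aut}(S)$ is finite, and $e(S)>0$
(\cite[Chapter~VII]{BHPV04}). Hence $e(S^\sigma)=e(S)>0$, and $\sigma$
has a fixed point. It also preserves every holomorphic $1$-form, so
$a\circ\sigma=a$. Consequently every morphism from $S$ to an abelian
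variety, and every irrational pencil, is $\sigma$-invariant.

\subsection{Flat line bundles}\label{flat}
Let $h\colon S\to T$ be a morphism to an abelian variety.
\begin{itemize}
\item[(a)] If $\mathcal F$ is a non-zero object of the bounded derived
category of coherent sheaves on $T$, then
$H^*(T,\mathcal F\otimes P)\neq0$ for some $P\in\op{Pic}^0(T)$.
Indeed, the Fourier--Mukai transform of $\mathcal F$ is non-zero by
\cite[Theorem~2.2]{Mu81}, so one of its derived fibers
$R\Gamma(T,\mathcal F\otimes P)$ is non-zero.
\item[(b)] Each $P\in\op{Pic}^0(T)$ has a unitary flat connection.
Let $\nabla$ be its pull-back to $L=h^*P$. By Hodge theory,
holomorphic $L$-valued forms are $\nabla$-closed, and conjugation of
harmonic forms is an antilinear isomorphism
$H^i(S,L^{-1})\to H^0(S,\Omega_S^i\otimes L)$.
\end{itemize}
A section $s$ of $L$ assigns to $x$ a vector $s(x)\in P_{h(x)}$. As
$h\circ\sigma=h$, we may set $\sigma^*s=s\circ\sigma$. This action
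preserves the metric and $\nabla$, so it commutes with the isomorphism
in (b). The definition also shows:
\begin{itemize}
\item[(c)] If $s$ is holomorphic near $x\in S^\sigma$ and
$\sigma^*s=\zeta s$ with $\zeta\neq1$, then $s(x)=0$.
\end{itemize}

\begin{thm}\label{pencil}
Let $h\colon S\to T$ be a non-constant morphism to an abelian
variety. Then there are an irrational pencil $f\colon S\to B$ and a
divisor $D$ with integer coefficients, of the form
$D=\sum_{y\in B}c_yF_y$ with $c_y\in\QQ$, such that
\begin{itemize}
\item[(i)] $\OO_S(D)\cong h^*P$ for some $P\in\op{Pic}^0(T)$;
\item[(ii)] $h$ is not constant on a general fiber of $f$;
\item[(iii)] if $F_y$ meets $S^\sigma$, then $c_y\notin\ZZ$, and hence
$F_y$ is a multiple fiber.
\end{itemize}
\end{thm}

The pencil will come from a pair of proportional $1$-forms.

\begin{lem}\label{forms}
For $h$ as in Theorem~\ref{pencil}, there are $L=h^*P$ with
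$P\in\op{Pic}^0(T)$, a root of unity $\zeta\neq1$, and non-zero forms
$\omega\in H^0(S,\Omega_S^1)$, $\theta\in H^0(S,\Omega_S^1\otimes L)$
such that $\sigma^*\theta=\zeta\theta$ and $\omega\wedge\theta=0$.
\end{lem}
\begin{proof}
Write $h=\bar h\circ\pi$, where $\pi\colon S\to
Y=S/\langle\sigma\rangle$ is the quotient map, and let
$\pi_*\OO_S=\bigoplus_\lambda\mathcal E_\lambda$ be the decomposition
into eigensheaves. If $h$ is generically finite onto its image, then
$\sigma$ acts non-trivially on $h_*\OO_S$. Otherwise a general fiber
of $S\to h(S)$ is a disjoint union of smooth curves of genus at least
two, and $\sigma$ acts non-trivially on $R^1h_*\OO_S$. In both cases
$R\bar h_*\mathcal E_\lambda\neq0$ for some $\lambda\neq1$.

By \ref{flat}(a) we can choose $P$ so that the groups
$H^i(Y,\mathcal E_\lambda\otimes\bar h^*P^{-1})$ are not all zero.
They are the $\lambda$-eigenspaces of $H^i(S,L^{-1})$, where $L=h^*P$.
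The Euler characteristic does not depend on $P\in\op{Pic}^0(T)$, and
$\sigma$ acts trivially on $H^*(S,\OO_S)$, so
\[
\chi(Y,\mathcal E_\lambda\otimes\bar h^*P^{-1})
=\chi(Y,\mathcal E_\lambda)=0.
\]
Put $\zeta=\bar\lambda$, and let $V_i$ be the $\zeta$-eigenspace of
$H^0(S,\Omega_S^i\otimes L)$. By \ref{flat}(b), the $V_i$ are not all
zero and $\dim V_0-\dim V_1+\dim V_2=0$. A non-zero section of the
numerically trivial bundle $L$ vanishes nowhere, so $V_0=0$ by
\ref{flat}(c). Thus $\dim V_1=\dim V_2>0$.

Every $\omega\in H^0(S,\Omega_S^1)$ is invariant and so defines a map
$\omega\wedge\colon V_1\to V_2$. In fixed bases this is a square
matrix of linear forms in $\omega$. Since $q(S)\geq2$, its determinant
vanishes at some $\omega\neq0$. Take $\theta\neq0$ in the kernel.
\end{proof}

\subsection{Proof of Theorem~\ref{pencil}}\label{pf-pencil}
By Lemma~\ref{forms} we have $\theta=\phi\,\omega$, where $\phi$ is a
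non-zero meromorphic section of $L$ with $\sigma^*\phi=\zeta\phi$. Set
$D=\op{div}(\phi)$. Then (i) holds, and $D\neq0$ by \ref{flat}(c).

As $\theta$ and $\omega$ are closed, $\nabla\phi\wedge\omega=0$. Hence
\[
\nabla\phi/\phi=u\,\omega
\]
for a rational function $u$ on $S$. In a local flat frame the left
side is $d\log\phi$, which is closed and has a pole along each
component of $D$. Therefore $du\wedge\omega=0$, and $u$ has a pole
along each component of $D$. In particular $u$ is not constant.

Resolve the indeterminacy of $u$ by blow-ups, and let $\hat S\to
B\to\mathbb P^1$ be the Stein factorization. The form $\omega$
restricts to zero on a general fiber, so it is the pull-back of a
holomorphic form on $B$. Thus $g(B)\geq1$. The exceptional curves,
being rational, are mapped to points of $B$, and we obtain an
irrational pencil $f\colon S\to B$. Since $u$ comes from $B$, the
divisor $D$ is supported on fibers. It is numerically trivial, so
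$D=\sum c_yF_y$ with $c_y\in\QQ$ by Zariski's lemma
(\cite[III.8]{BHPV04}).

If $h$ mapped a general fiber $F$ to a point $p$, then $\phi|_F$ would
be a nowhere vanishing holomorphic map $F\to P_p$, hence a non-zero
constant. This contradicts $\sigma^*\phi=\zeta\phi$, because
$\sigma(F)=F$. So (ii) holds.

Finally, suppose $c_y\in\ZZ$, and let $z$ be a local coordinate
centered at $y$. Near $F_y$, the section $\phi\cdot(f^*z)^{-c_y}$ is
holomorphic, vanishes nowhere, and has eigenvalue $\zeta$. By
\ref{flat}(c) there is no fixed point on $F_y$. This proves (iii).
\qed

\section{Euler numbers of the singular fibers}
\begin{thm}\label{fixed}
We have $q(S)=2$, the map $a$ is surjective, and $S$ has a pencil of
genus one. The set $S^\sigma$ is finite and equals the set of common
zeros of all holomorphic $1$-forms on $S$. At each of its points
$d\sigma=-\op{id}$.
\end{thm}

The proof rests on two lemmas. We call a connected reduced curve on
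$S$ a {\it tree} if its components $C_1,\dots,C_s$ are smooth and
$\sum_{i<j}C_iC_j=s-1$. Such a curve is nodal and its dual graph has
no cycles.

\begin{lem}\label{count}
Let $f\colon S\to B$ be any pencil given by Theorem~\ref{pencil}. Then
$g(B)=1$ and $q(S)=2$. Every singular fiber meets $S^\sigma$ and has
the form $2R$ with $R$ a tree. Moreover, $\sigma$ preserves each
component of $R$, and on $H^1(R,\QQ)$ it has the eigenvalue $1$ with
multiplicity two, all other eigenvalues being $-1$.
\end{lem}
\begin{proof}
Let $g\geq2$ be the genus of $F$, and put $r=q(S)-g(B)$. The
restriction $H^1(S,\QQ)\to H^1(F,\QQ)$ has rank $2r$, and $r\geq1$ by
Theorem~\ref{pencil}(ii). Recall (\cite[III.11]{BHPV04}) that
\[
e(S)=e(B)e(F)+\sum_y\bigl(e(F_y)-e(F)\bigr),
\]
where $e(F_y)>e(F)$ for each singular fiber, as $g\geq2$. The set
$S^\sigma$ lies in the multiple fibers, so $e(S)=e(S^\sigma)$ becomes
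\begin{equation}\label{sum}
0=e(B)e(F)+\sum_{F_y\text{ singular}}\delta_y,\qquad
\delta_y=e(F_y)-e(F)-e(F_y^\sigma).
\end{equation}
Here $e(B)e(F)\geq0$, and $\delta_y>0$ if $F_y$ has no fixed point.

Suppose that $F_y$ has a fixed point, and let $R=(F_y)_{\rm red}$. Let
$C_1,\dots,C_s$ be its components and $\tilde g$ the sum of their
geometric genera. Comparing $R$ with its normalization gives
$b_1(R)-2\tilde g\leq p_a(R)-\tilde g$. Also
\[
p_a(R)=\sum_i p_a(C_i)+\sum_{i<j}C_iC_j-(s-1)\geq\tilde g .
\]
So $b_1(R)\leq2p_a(R)$, with equality only if $R$ is a tree. Since
$F_y\geq2R$ and $K_S$ is nef, we have $K_SR\leq g-1$. By Zariski's
lemma $R^2\leq0$. Hence
\begin{equation}\label{b1}
b_1(R)\leq2p_a(R)=2+K_SR+R^2\leq g+1 .
\end{equation}

The preimage of a small disc around $y$ deformation retracts onto $R$.
So restriction to a nearby smooth fiber factors through $H^1(R,\QQ)$,
and the image of $H^1(S,\QQ)$ in $H^1(R,\QQ)$ has dimension at least
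$2r$. On this image $\sigma$ acts trivially. All eigenvalues of
$\sigma$ are roots of unity, so its trace on $H^1(R,\QQ)$ is at least
$4r-b_1(R)$. On $H^2(R,\QQ)$ it acts by permuting the $s$ components,
with trace at most $s$. By \eqref{top},
\begin{equation}\label{trace}
e(R)-e(R^\sigma)\geq4r-2b_1(R).
\end{equation}
Together with \eqref{b1} this gives
\[
\delta_y\geq4r-2(g+1)+(2g-2)=4(r-1)\geq0 .
\]

Thus all terms of \eqref{sum} vanish. It follows that $g(B)=1$ and
that every singular fiber has a fixed point. Since
$S^\sigma\neq\emptyset$, we also get $r=1$, that is, $q(S)=2$. Equality
in \eqref{b1} says that $R$ is a tree with $R^2=0$ and $K_SR=g-1$, so
$F_y=2R$ by Zariski's lemma. Equality in \eqref{trace} gives the
assertions on the action of $\sigma$.
\end{proof}

\subsection{Two pencils of genus one}\label{two}
Apply Theorem~\ref{pencil} to $h=a$, obtaining $f\colon S\to B$ and
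$D$. By Lemma~\ref{count}, $B$ is an elliptic curve. So we may apply
Theorem~\ref{pencil} again, now to $h=f$, obtaining $f'\colon S\to B'$
and $D'$. Lemma~\ref{count} holds for $f'$ as well.

Since $f$ is not constant on a general fiber of $f'$, the map
$(f,f')\colon S\to B\times B'$ is surjective. It factors through $a$,
and $\dim A=2$. Therefore $a$ is surjective and $A\to B\times B'$ is
finite.

\begin{lem}\label{smooth}
Let $2R$ be a singular fiber of $f$. Then $R$ is smooth and
irreducible, $f'|_R$ is not constant, and every ramification point of
$f'|_R$ has index two and is fixed by $\sigma$.
\end{lem}
\begin{proof}
Some component $C$ of $R$ dominates $B'$. As $R$ is a tree,
$H^1(R,\QQ)$ is the direct sum of the first cohomology groups of its
components. Each component dominating $B'$ contributes a copy of
$H^1(B',\QQ)$ to the invariant part. By Lemma~\ref{count}, $C$ is the
only such component, and $C/\langle\sigma\rangle$ has genus one, so it
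is \'etale over $B'$. If $g(C)=1$, then $f'|_C$ is unramified. If
$g(C)\geq2$, then $\sigma^2|_C=\op{id}$, because $\sigma^2$ acts
trivially on $H^1(C,\QQ)$. In either case each ramification point of
$f'|_C$ has index two and is fixed by $\sigma$.

It remains to prove $R=C$. Otherwise let $E$ be a connected component
of the curve $R-C$. It meets $C$ in a single point $x$. It is
contracted by $f'$ and has $E^2<0$, so it lies in a singular fiber
$2R'$ of $f'$. By the previous paragraph the local intersection number
$(C\cdot R')_x$ is $1$.

Both $f$ and $f'$ contract $E$, hence so does $a$. By
Theorem~\ref{pencil}(i), $\OO_S(D)$ is trivial on a neighborhood of
$E$, and so is $\OO_S(2R)$. Since $R$ meets $S^\sigma$,
Theorem~\ref{pencil}(iii) shows that near $R$ the divisor $D$ is an
odd multiple of $R$. Hence $\OO_S(R)$ is trivial near $E$. The same
argument with $D'$ applies to $\OO_S(R')$. So there are holomorphic
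functions $t$, $t'$ near $E$ with divisors $R$, $R'$. Put
$\Psi=(t,t')$.

Choose an open neighborhood $U_0$ of $E$ so small that $\Psi$ is
defined on $\overline{U_0}$ and vanishes there only on $E$, that
$R\cap U_0\subset C\cup E$, and that $t'$ maps $C\cap U_0$
biholomorphically onto an open subset of $\CC$. This is possible
because $(C\cdot R')_x=1$. Let $V\subset\CC^2$ be a ball around $0$
disjoint from $\Psi(\partial U_0)$, and let $U$ be the connected
component of $U_0\cap\Psi^{-1}(V)$ containing $E$. Then $\Psi\colon
U\to V$ is proper. For small $\varepsilon\neq0$, its fiber over
$(0,\varepsilon)$ is one reduced point of $C$. So $\Psi$ has degree
one, and is a proper bimeromorphic morphism of smooth surfaces. Over a
neighborhood of $0$ it is therefore a composition of blow-ups
(\cite[III.4]{BHPV04}). Hence $E=\Psi^{-1}(0)$ contains a
$(-1)$-curve, contrary to the minimality of $S$.
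\end{proof}

\subsection{Proof of Theorem~\ref{fixed}}
The first sentence was proved in Lemma~\ref{count} and in \ref{two}.

A fixed point $x$ lies on singular fibers $2R$ of $f$ and $2R'$ of
$f'$. By Lemma~\ref{smooth}, $R$ and $R'$ meet in finitely many points,
each with intersection number one. Thus $S^\sigma$ is finite, and in
suitable local coordinates $(v,w)$ centered at $x$ the map $(f,f')$ is
$(v^2,w^2)$. This map is $\sigma$-invariant, so
$\sigma(v,w)=(\pm v,\pm w)$. Both signs are negative because $x$ is an
isolated fixed point. Hence $d\sigma_x=-\op{id}$, and every holomorphic
$1$-form, being invariant, vanishes at $x$.

Conversely, suppose that all holomorphic $1$-forms vanish at $x$. Then
$df_x=0$, so $x$ lies on a singular fiber $2R$ of $f$. Also $df'_x=0$,
so $x$ is a ramification point of $f'|_R$. By Lemma~\ref{smooth} it is
fixed by $\sigma$. \qed

\subsection{Proof of Theorem~\ref{main}}
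In view of Theorem~\ref{fixed}, we only have to determine $|\au|$ and
$K_S^2$. Let $\tau$ be any non-trivial element of $\au$. By
Theorem~\ref{fixed}, applied to $\sigma$ and to $\tau$, the two have the
same non-empty fixed locus and the same differential there. So
$\sigma\tau^{-1}$ is an automorphism of finite order with trivial
differential at a fixed point, and is therefore the identity. Thus
$|\au|=2$.

The holomorphic Lefschetz formula \cite{AB68} now reads
\[
\chi(\OO_S)=\sum_{x\in S^\sigma}\frac1{\det(\op{id}-d\sigma_x)}
=\frac{|S^\sigma|}{4}=\frac{e(S)}4 .
\]
By Noether's formula, $K_S^2=12\chi(\OO_S)-e(S)=8\chi(\OO_S)$. \qed

\begin{rmk}
The two pencils of genus one with smooth double fibers were found by
Liu \cite{Liu18}, who used them to show that $S$ is isogenous to a
product. He derives them from Theorem~\ref{main} and the classification
of surfaces on the Severi line. In the argument above they come first,
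and that classification is not needed to obtain them.
\end{rmk}

\end{document}
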